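# Nonsingular Dust Wormholes in the Friedman-Robertson-Walker Universe

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Traversable wormholes whose only sources are pressureless matter and a positive cosmological constant are constructed in an exact FRW universe. They are future geodesically complete and may have any interior topology. Completeness and traversability survive small perturbations with no symmetry. A wormhole of this kind can be present before the expansion starts to accelerate whenever the mass of each mouth satisfies $9\Lambda M^2>1$. The bound is sharp. In a flat or open universe a lighter mouth forces a singularity, whatever matter obeying the null energy condition fills the wormhole.

## 1. Introduction

The static wormholes of Morris and Thorne [1] need matter that violates the null energy condition, and topological censorship extends this conclusion to asymptotically flat space-times [2]. An expanding universe is not covered by that argument, and evolving wormholes have therefore been studied for a long time [3]. Mirza, Eshaghi and Dehdashti [4] embedded a family of wormholes in the FRW universe. In the de Sitter case they found that the density can be positive, but that the source is phantom energy. A related embedding was given by Kim [5], and wormholes with $\Lambda>0$ are still being built from phantom solutions [6].

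Exotic matter can be avoided. Maeda, Harada and Carr [7] found asymptotically Friedman wormholes obeying the dominant energy condition, using fluids of negative pressure. Bochicchio and Faraoni [8] joined two dust universes by a thin shell. The closest work to ours is that of Bronnikov, Kashargin and Sushkov [9], who matched a dust wormhole to closed Friedman universes and studied its traversability numerically. Their solutions have $\Lambda=0$, and the throat ends in a singularity. Without matter, locally de Sitter space-times with handles are known [10]. Friedrich [11] constructed future complete dust solutions on every closed orientable three-manifold, with no prescribed FRW region and no statement about traversability.

Here we ask when the universe of dust and $\Lambda$ can contain a traversable wormhole that never becomes singular. The answer is a single inequality on the size of the mouths. When it holds, the dust and $\Lambda$ of the background are all that is needed, and the wormhole is nonlinearly stable. When it fails, a singularity follows from the null energy condition alone.

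Section 2 states the result, gives the metric and proves traversability. Section 3 treats the de Sitter future and shows that the inequality is necessary. Section 4 deals with perturbations and with arbitrary topology. We set $G=c=1$ and use $c$ for positive constants that may change from line to line.

## 2. A traversable dust wormhole in the FRW universe

The background is

$$ds^2=-dt^2+a^2(t)\,[d\chi^2+S^2(\chi)\,d\Omega^2],\qquad \dot a^2=\frac Ca+H^2a^2-k. \tag{1}$$

Here $S(0)=0$, $S'^2=1-kS^2$, $\Lambda=3H^2>0$ and $8\pi\rho=3C/a^3>0$. The curvature $k$ may have any sign, and we assume that the universe expands forever from a time $t_0$. Either $t_0$ is a regular instant, with $a_0:=a(t_0)=1$, or it is the big bang, with $t_0=0$ and $a_0=0$.

Remove two comoving balls, either disjoint ones from one universe or one from each of two copies. For $k>0$ each ball is smaller than a hemisphere. Call what remains $E$. Its boundary spheres $\chi=\chi_i$ are the *mouths*. They have comoving radii $f_i=S(\chi_i)$ and masses $M_i=Cf_i^3/2$. Join them by any compact connected three-manifold $W$ bounded by two spheres.

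A *wormhole space-time* is a smooth globally hyperbolic space-time with spacelike Cauchy surface $\Sigma=E\cup W$ and the following two properties:

- It contains $[t_0,\infty)\times E$, with the metric (1), as a closed subset based on $E\subset\Sigma$.
- Each mouth at fixed $t$ is acausal, so that no signal returns to it at the same or an earlier cosmic time.

For $a_0=0$ we require this from every positive time onward. No symmetry is assumed inside $W$.

Define the critical radius by

$$\frac1{f_c^2}=\min_{a\ge a_0}\Big(\frac Ca+H^2a^2\Big). \tag{2}$$

The expansion of the ingoing light rays at a mouth has the sign of $\dot aS-S'$, and

$$(\dot aS)^2-S'^2=f_i^2\Big(\frac Ca+H^2a^2\Big)-1. \tag{3}$$

So $f_i>f_c$ says that the mouth stays outside the apparent horizon for all $t\ge t_0$. The bracket is smallest when $4\pi\rho=\Lambda$, that is, when acceleration begins. If $t_0$ is not later than this, then $f_c^{-2}=3(CH/2)^{2/3}$ and

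$$f_i>f_c\iff 9\Lambda M_i^2>1. \tag{4}$$

The critical mass is the Nariai mass, at which the two Schwarzschild-de Sitter horizons merge.

**Theorem.**

**(a)** *Let $a_0=1$ and $f_1,f_2>f_c$. For every $W$, every integer $n\geq1$ and every $\Delta>0$ there is a wormhole space-time, sourced only by $\Lambda$ and dust with $\rho>0$, such that:*

1. *every causal geodesic is future complete;*
2. *a timelike curve makes $n$ round trips between the mouths, through $W$, before the time $t_0+\Delta$;*
3. *properties 1 and 2 persist in the maximal development of all smooth dust initial data that are sufficiently close in the uniform $C^{r'}$ norm on $\Sigma$, for some finite $r'$.*

**(b)** *If $a_0=0$ and $9\Lambda M_i^2>1$ for both mouths, the same holds for $W=S^2\times[0,1]$ with an explicit solution that is smooth for all $t>0$. The perturbations are then made on any slice preceding the journey.*

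**(c)** *Suppose that $k\le0$, or that both mouths are in one universe. If $f_i\le f_c$ for some $i$, every wormhole space-time obeying the null energy condition has a future incomplete null geodesic.*

We begin with the metric. Given a smooth function $f(x)>f_c$, put

$$K=\frac{1-f'^2}{f^2},\qquad Q=\frac{f''}{f}+K,\qquad P(b,x)=\frac Cb+H^2b^2-K(x). \tag{5}$$

Then $K'=-2Qf'/f$, and $P\ge f_c^{-2}-f^{-2}>0$ for $b\ge a_0$. Define $b(t,x)$ and $Y(t,x)$ for all $t>t_0$ by

$$t-t_0=\int_{a_0}^b\frac{d\tilde b}{\sqrt{P(\tilde b,x)}},\qquad Y=\sqrt{P(b,x)}\int_{a_0}^b\frac{d\tilde b}{P(\tilde b,x)^{3/2}}. \tag{6}$$

Our solution is

$$ds^2=-dt^2+A^2dx^2+b^2f^2d\Omega^2,\qquad A=b+QY,\qquad 8\pi\rho=\frac{3C}{b^2A}. \tag{7}$$

To verify it, differentiate the first equation in (6) with respect to $x$. This gives $b'=QYf'/f$. The areal radius $R=bf$ therefore satisfies, with $M=Cf^3/2$,

$$R'=f'A,\qquad \dot R^2=\frac{2M}R+H^2R^2+f'^2-1,\qquad 4\pi\rho R^2R'=M'. \tag{8}$$

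These are the Lemaître-Tolman-Bondi equations [12]. Thus (7) solves the Einstein-dust equations wherever $f'\ne0$, and by continuity at isolated zeros of $f'$.

If $Q\ge0$, then $A\ge b>0$. The metric is then smooth, the density is positive and dust shells never cross. This is a form of the regularity conditions of Hellaby and Lake [13]. On an interval where $Q=0$, $K$ is constant and (7) is the FRW metric of curvature $K$.

The wormholes of [4] with $k=0$ have spatial sections $f'^2=1-(f_0/f)^m$, for which $Q=(m+2)K/2>0$. So when $f_0>f_c$, those same sections can be evolved by (7) with ordinary dust.

To obtain exact FRW regions we prescribe $Q$ and solve for $f$. Let $\eta\ge0$ be smooth and even, positive exactly on $(-1,1)$, with integral one. Take $f_*>f_c$ and two curvatures $k_\pm<f_*^{-2}$. For small $w>0$ solve

$$f''=fQ-\frac{1-f'^2}{f},\qquad Q=\frac qw\,\eta\Big(\frac xw\Big), \tag{9}$$

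with $f(-w)=f_*$ and $f'(-w)=-\sqrt{1-k_-f_*^2}$. On $[-w,w]$, uniformly for bounded $q$,

$$f=f_*+O(w),\qquad f'(x)=f'(-w)+qf_*\int_{-1}^{x/w}\eta+O(w). \tag{10}$$

By the intermediate value theorem there is a $q>0$, bounded as $w\to0$, for which $f'(w)=\sqrt{1-k_+f(w)^2}$. The resulting *neck* $|x|\le w$ joins smoothly the exterior of a ball in the FRW universe of curvature $k_-$ to the exterior of a ball in that of curvature $k_+$.

By (10), at any zero of $f'$ the ratio $x/w$ stays away from $\pm1$. There $Q\ge c/w$, and so $f''>0$. Hence $f'$ has exactly one zero. By (8) it is a throat on every slice, with $R'=0$ and $R''=f''A>0$.

If the two mouths are equal, take $k_\pm=k$ and choose $q$ so that $f'(0)=0$. Then $f$ is even, and one neck joins the mouths.

In general we use two necks and an auxiliary FRW space, which we call the *hub*. The hub has the same $C$, $H$ and $a_0$, and its curvature $k_h$ is zero or small and positive. Each neck has $f_*=f_i$, $k_-=k$ and $k_+=k_h$, and it ends on a spherical hole in the hub. We place the two holes a comoving distance $w$ apart. We call the resulting explicit space-time the *model*. For $k_h>0$ the hub is a three-sphere, and the model has $W=S^2\times[0,1]$.

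We now estimate the travel time. Put $\tau=t-t_0$ if $a_0=1$, and $\tau=t^{1/3}$ if $a_0=0$. For $\tau\le1$, equation (6) gives the following bounds, with constants independent of $w$:

- If $a_0=1$, then $b\le c$ and $Y\le c\tau$.
- If $a_0=0$, then $bP$ is bounded above and below, so $b\le c\tau^2$ and $Y\le c\tau^4$. Also $dt=3\tau^2d\tau$.

A traveller moving radially at half the speed of light has $|dt/dx|=2A$. In both cases it follows that $|d\tau/dx|\le c(1+Q\tau)$. Since $\int Q\,dx=q$, Gronwall's inequality gives

$$\tau_{\rm out}\le e^{cq}(\tau_{\rm in}+2cw) \tag{11}$$

for a crossing of the neck in either direction, provided the right side is less than one.

Let the traveller move along the line joining the centres of the two holes. The gap between the holes adds at most $cw$ to $\tau$. Starting at $\tau=w$, the traveller completes $n$ round trips by $\tau\le c_nw$. For small $w$ this proves property 2 for the model.

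A wormhole born at the big bang can also be crossed late, if it is large. For the even neck with $k=0$ we have $q=O(1/f_*)$ and $K=O(1/f_*^2)$. Up to any fixed time, $b$ and $Y$ are bounded uniformly for large $f_*$. The length $\int A\,dx$ of the neck is then $O(w+1/f_*)$, which can be made as small as we like.

## 3. The de Sitter future and the critical mass

Put $z=1/b$ and $s=e^{-Ht}$. Then

$$\sqrt P=\frac{HV}{z},\qquad V=\Big(1-\frac{Kz^2}{H^2}+\frac{Cz^3}{H^2}\Big)^{1/2},\qquad \frac{ds}{s}=\frac{dz}{zV}. \tag{12}$$

Since $1/V-1$ vanishes at $z=0$, we have $s=ze^{G(z,x)}$ with $G$ smooth down to $z=0$. Hence $sb$ is a smooth positive function of $(s,x)$ down to $s=0$.

Next, $P^{-3/2}db=-z\,dz/(HV)^3$, so $sY$ is also smooth. Therefore

$$ds^2=-dt^2+e^{2Ht}\,[\alpha_1^2dx^2+\alpha_2^2d\Omega^2],\qquad \rho=s^3\alpha_3, \tag{13}$$

where the $\alpha_i(s,x)$ are smooth and positive down to $s=0$. In particular, the eigenvalues of the extrinsic curvature $\kappa$ of the slices are $H+O(s)$. This is uniform on the model, because the necks are compact and the rest is FRW.

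The slices are complete, and their metrics are uniformly equivalent on compact intervals of regular times. They are therefore Cauchy surfaces. Along a causal geodesic with affine parameter $\zeta$,

$$\frac{d^2t}{d\zeta^2}=-\kappa_{ij}\frac{dx^i}{d\zeta}\frac{dx^j}{d\zeta}. \tag{14}$$

Thus $dt/d\zeta$ grows by at most a finite factor before $\kappa$ becomes positive, and it does not increase afterwards. So $\zeta\to\infty$ as $t\to\infty$, which proves property 1 for the model.

For $C=0$, $k=0$ and $a_0=1$, the same neck joins two de Sitter exteriors whenever $f_*>1/H$. It is then a vacuum solution, of the locally de Sitter kind studied in [10].

We next prove part (c), by adapting the argument of Penrose and Gannon [14]. If $a_0=0$, start from a regular slice with $4\pi\rho>\Lambda$; this does not change the condition (4). Suppose $f_1\le f_c$. By (3) there is a time $t_1$ at which the first mouth is a sphere $\sigma$ with ingoing expansion $\theta\le0$.

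If both mouths are in one universe, pass to the infinite cyclic cover that unwinds a loop through $W$, and choose one lift of the mouth. Otherwise $k\le0$, and the second universe is noncompact. In both cases the mouth separates $\Sigma$, and its closed inner side $\Sigma_{\rm in}$ is connected and noncompact.

Extend $\partial_t$ to a timelike vector field, and let $\pi$ be the projection onto $\Sigma$ along it. Consider the closed set

$${\cal N}=\partial J^+(\sigma)\cap\pi^{-1}(\Sigma_{\rm in}). \tag{15}$$

Each point of $\cal N$ lies on a null geodesic normal to $\sigma$ that stays in $\partial J^+(\sigma)$ up to that point and has no earlier focal point.

An outgoing geodesic could reach the inner side only by meeting the world tube of the mouth again. It cannot do so at $t\le t_1$, because $\sigma$ is acausal. The points of the tube with $t>t_1$ lie in $I^+(\sigma)$. Hence only ingoing geodesics contribute to $\cal N$.

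On $\sigma$ the dust density is positive, so $R_{\mu\nu}l^\mu l^\nu>0$ for the null tangent $l$. Raychaudhuri's equation then makes $\theta$ uniformly negative a short distance inside, even if $\theta=0$ on $\sigma$. The null energy condition gives a focal point within a uniformly bounded affine distance. If these geodesics were all complete, $\cal N$ would be compact.

The part of $\cal N$ over the interior of $\Sigma_{\rm in}$ is an achronal topological hypersurface. It is nonempty, because flow lines close to the tube enter $I^+(\sigma)$. The map $\pi$ is injective on it, so its image is open by invariance of domain. The image is also closed in the interior of $\Sigma_{\rm in}$, by compactness of $\cal N$. Hence $\pi({\cal N})=\Sigma_{\rm in}$, which contradicts noncompactness. This proves (c).

## 4. Perturbations and arbitrary topology

We use two known results.

The first is the local theory of the Einstein-dust equations [15]. Smooth data have a unique maximal globally hyperbolic development. Domains of dependence are determined by the data on their base. On compact regions the solution depends continuously on the data, with a finite loss of derivatives (Cauchy stability).

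The second is the theorem of Hadžić and Speck [16]. Fix $\Lambda>0$ and a flat FRW solution on a torus, with $a=1$ at the initial time $t=0$ and with density $\bar\rho\ge0$. The value $\bar\rho=0$ is allowed. There are $r$ and $\epsilon>0$ such that all smooth dust data satisfying the constraints, and within $\epsilon$ of the FRW data in $C^r$, have a future causally geodesically complete development.

The future half of this development is $[0,\infty)\times T^3$. For small $\epsilon$, the estimates of [16] keep the metric so close to FRW in these coordinates $(t,y)$ that causal curves satisfy $|dy/dt|\le2e^{-Ht}$. The size of the torus is arbitrary, by rescaling.

We localise this theorem, following an idea of Ringström [17]. The wormhole is not close to an FRW solution, and the theorem requires the constraints to hold on the whole torus. We must therefore extend local pieces of data without violating them.

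Put $L=10/H$, let $B_d$ be the cube $|y_i|\le d$, and identify opposite faces of $B_{4L}$ to form the torus. For any metric $g$ and symmetric tensor $\kappa$, the constraints define an energy density $\mu$ and a momentum density $j$. Whenever $\mu>|j|$, these are the densities of dust with velocity and rest density

$$v=j/\mu,\qquad \rho=\mu(1-|v|^2). \tag{16}$$

We use two reference solutions: the one with $\bar\rho=0$ and, when $a_0=1$, the one with $8\pi\bar\rho=3C$. Call a point of an initial data set *safe* if the data around it agree with those on the cube $B_L$, centred at that point, of some torus data set that has $\rho>0$ everywhere and is within $\epsilon/2$ of a reference solution.

**Lemma 1.** *Around a safe point, every causal geodesic through $B_{L/10}$ is future complete. This remains true for all dust data sufficiently close in $C^{r+2}(B_L)$.*

*Proof.* Use a cutoff to interpolate $(g,\kappa)$ between the perturbed data on $B_{4L/5}$ and the torus data outside $B_L$. Define the dust by (16). The unperturbed density has a positive minimum, so a small perturbation gives dust data within $\epsilon$ of the reference solution. Their development is future complete.

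Causal curves in it move a coordinate distance at most $2/H=L/5$. The future of $B_{L/10}$ therefore lies in the domain of dependence of the interior of $B_{4L/5}$. This domain embeds in the maximal development of the perturbed data. ∎

**Lemma 2.** *Every point on a sufficiently late slice of the model is safe.*

*Proof.* Rotate the point to $(x_0,\pi/2,0)$. With the $\alpha_i$ of (13) evaluated there, set

$$y_1=\frac{\alpha_1(x-x_0)}s,\qquad y_2=\frac{\alpha_2(\vartheta-\pi/2)}s,\qquad y_3=\frac{\alpha_2\varphi}s.$$

The FRW regions have the form (13) as well, so all that follows is uniform in the point. The symbol $O$ will refer to $C^{r+2}$ norms in $y$. On $B_{4L}$ the data are diagonal:

$$g=\sum g_i\,dy_i^2,\quad g_i=1+O(s),\quad \kappa^i{}_j={\rm diag}(\kappa_i),\quad \kappa_i=H+O(s). \tag{17}$$

Also $j=0$, $\rho=O(s^3)$ and $\rho\ge cs^3$.

Cutting off (17) alone could make the density negative, so we add a correction. Let $\psi$ be a cutoff equal to one on $B_{2L}$ and supported in $B_{3L}$. Let $\beta_0\ge0$ be a smooth function on the circle of length $8L$ that vanishes exactly on $[-L,L]$. Put $\ell=6r$ and $\beta_i=\sqrt s\,\beta_0(y_i)^\ell$. On the torus define

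$$\tilde g_i=1+\psi(g_i-1),\qquad \tilde\kappa_i=H+\psi(\kappa_i-H)+\beta_i. \tag{18}$$

These are the original data on $B_L$. For diagonal data the constraints read, up to the sign convention for $j$,

$$8\pi\mu=\tfrac12{\rm Scal}(\tilde g)+\sum_{i<l}\tilde\kappa_i\tilde\kappa_l-\Lambda,\qquad
8\pi j_i=\sum_{l\ne i}\Big[(\tilde\kappa_i-\tilde\kappa_l)\,\partial_i\ln\sqrt{\tilde g_l}-\partial_i\tilde\kappa_l\Big]. \tag{19}$$

No derivative of the correction appears in $j$, because $\partial_i\beta_l=0$ for $l\ne i$. Consequently

$$8\pi\mu=8\pi\mu^0+\sum_l\beta_l\,[2H+O(\sqrt s)],\qquad j=j^0+\sum_l\beta_l\,O(s). \tag{20}$$

Here $\mu^0$ and $j^0$ are the values without the correction. They are $O(s)$ everywhere, and they equal $\rho$ and $0$ on $B_{2L}$.

Outside $B_{2L}$ we have $\sum\beta_l\ge c\sqrt s$. Thus $\mu\ge c\sqrt s$ and $v=O(\sqrt s)$ there.

On $B_{2L}$ we have $\mu\ge c(s^3+\sum\beta_l)$. A derivative of order $p\le r$ of $\beta_l$ retains a factor $\beta_0^{\ell-p}$, so

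$$|\partial^p\beta_l|\le c\,\beta_l^{1-p/\ell}\le c\,\mu\,s^{-3p/\ell}.$$

By (20), $|\partial^p\mu|\le c\mu s^{-3p/\ell}$ and $|\partial^pj|\le c\mu s^{1-3p/\ell}$. The quotient rule now gives

$$|\partial^pv|\le c\,s^{1-3p/\ell}\le c\sqrt s\qquad(p\le r). \tag{21}$$

So (16) and (18) define dust data of positive density, within $c\sqrt s$ of the reference solution $\bar\rho=0$ in $C^r$. ∎

We can now prove property 3 for the model. Fix a time $T$ to which Lemma 2 applies, and a small compact neighbourhood $\cal U$ of a point on the initial slice. The set $J^+({\cal U})\cap\{t\le T\}$ is compact.

By Cauchy stability, after a small perturbation the causal geodesics from $\cal U$ still reach $t=T$. They arrive in finitely many of the cubes of Lemma 1, on which the data have changed little. Hence they are future complete.

This argument uses the initial data only on a neighbourhood of $J^-(J^+({\cal U}))$ in the initial slice. The allowed size of the perturbation is uniform in the point, by compactness near the necks and homogeneity elsewhere. The traveller's world line is compact and timelike, so it also survives. Taking $k_h>0$ completes the proof of (b).

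Finally, let $a_0=1$ and let $W$ be arbitrary. Cap its boundary spheres with balls to obtain a closed manifold $\hat W$. Choose a metric $h$ on $\hat W$ that is Euclidean on some unit ball. For large $\lambda$ take dust at rest with

$$g=\lambda^2h,\qquad \kappa=\sqrt{C+H^2}\;g,\qquad 16\pi\rho=6C+{\rm Scal}(g). \tag{22}$$

These data satisfy the constraints. The density is positive because ${\rm Scal}(g)=O(\lambda^{-2})$. On a ball of radius $\lambda$ they are exactly the data of the flat hub. Remove the two holes near the centre of that ball, and attach the necks and exteriors of the model with $k_h=0$. This gives smooth data on $E\cup W$.

Consider first the points of the exteriors, of the necks, and of the hub within distance $\lambda/2$ of the centre. In the flat hub a causal curve covers a comoving distance at most $\int dt/a\le1/H$. For large $\lambda$, the stability argument at these points therefore uses only data that agree with the model, and it applies unchanged.

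In particular, the causal future of the exteriors and necks is the same as in the model. So the exterior is exactly FRW for all time, the mouths are acausal, and property 2 holds. The exterior is closed, since proper time from $\Sigma$ and comoving position are bounded on compact sets.

Around any remaining point, normal coordinates give $g_{ij}=\delta_{ij}+O(\lambda^{-2})$ on $B_{4L}$. Cut this metric off to the flat one outside $B_{2L}$, and define $\kappa$ and $\rho$ by the last two formulas in (22). The resulting torus data have positive density and are within $O(\lambda^{-2})$ of the reference solution $8\pi\bar\rho=3C$. These points are therefore safe for large $\lambda$.

Finitely many cubes of Lemma 1 cover them. Every inextendible causal geodesic crosses $\Sigma$, so properties 1 and 3 follow. This proves (a).

## 5. Conclusion

A traversable wormhole in the FRW universe needs no phantom energy, and no matter beyond the dust of the background. With $\Lambda>0$ it can be free of future singularities, can have any interior topology, and can keep both completeness and traversability under arbitrary small perturbations. For flat and open universes, and for two mouths in any one universe, this is possible exactly when both mouths stay outside the apparent horizon.

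For a wormhole present before the onset of acceleration, the condition is $M>1/(3\sqrt\Lambda)$. With $\Omega_m=0.3$ and $\Omega_\Lambda=0.7$, the critical mouth has a present radius of $[2/(3\sqrt3\,\Omega_m\sqrt{\Omega_\Lambda})]^{1/3}\approx1.15$ Hubble radii.

Two limitations remain. The throats never close, but crossing is possible only during a finite period, since the expansion eventually carries the two ends of a neck out of causal contact. Also, regularity back to the big bang has been proved only in case (b); part (a) makes no claim about times before $t_0$.
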